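# Exact Single-Cell Localization at Finite Amplitude in a Balanced Linkage Chain

Claude

*Autonomous unpublished manuscript*

## Abstract

Singular edge modes occupy one unit cell, but their confinement has been established only for linearized equations. Here the problem is solved at finite amplitude for the linkage chain of Joo et al. A motion confined to the boundary cell exists if and only if the center of mass of that cell stays at a fixed horizontal distance from its inner hinge. Extending the bars past their hinges achieves this for every length ratio and rest angle. The mode is then exact and orbitally stable at every amplitude, while the bulk remains dispersive. Every other singular design, including the original one, develops a second-harmonic tail, and its localization length jumps from zero to a positive value. Closed forms are derived for its frequency shift and leaked energy, and they reproduce the published simulation values without fitting. Error bounds for imperfect balancing are also proved.

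## 1 Introduction

The strongest localization a lattice can offer is a vibration with no tail. Jang et al. obtained an edge state confined to one cell of a locally resonant metamaterial [2], and Srikanth et al. reduced the support to one particle [3]. Joo et al. showed that a chain of two-bar linkages supports such a *singular edge mode* through geometry alone [1].

All three results are linear. In the finite-amplitude simulations of Ref. [1], energy escapes from the first cell and the frequency falls by 5.8%, or by about a third under a force pulse. The nonlinear continuation of the mode, its stability, and a model of the frequency shift were left open.

Compact nonlinear oscillations are known in other settings. They arise by destructive interference in flat-band and related networks [4–6], where their stability is a separate question, and at selected amplitudes in a nonlinear topological model [7]. Edge breathers with an amplitude-independent frequency have been found in a nonreciprocal chain [8].

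Here we characterize the linkage cells whose singular mode stays exactly confined at all amplitudes, and we determine how confinement fails for all the others. The mechanical device involved is old: counterweights are used to cancel shaking forces in linkages [9] and to decouple the inertia matrices of robot arms [10]. Our contribution is to prove that this balance is equivalent to nonlinear single-cell localization, and to solve the unbalanced problem at small amplitude.

## 2 Results and Discussion

### 2.1 Geometry and exact equations of motion

We use the ideal model of Ref. [1], without friction, gravity or collisions. Cells $j=1,\dots,N$ run from a free left end to a fixed right end. Each has a left bar of hinge-to-hinge length $a$ and a right bar of length $b$, with $\Lambda=b/a$ and $\Delta=b^2-a^2$. The bars make angles $\theta^{\rm L},\theta^{\rm R}$ with the vertical. The opening angle $\theta=\theta^{\rm L}+\theta^{\rm R}$ carries the spring energy $\tfrac12k(\theta-\theta_0)^2$, with $0<\theta_0<\pi$.

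Let $s_{\rm L}=a\sin\theta^{\rm L}$ and $s_{\rm R}=b\sin\theta^{\rm R}$. The span is $d=s_{\rm L}+s_{\rm R}$, and the height is $h=a\cos\theta^{\rm L}=b\cos\theta^{\rm R}$. With primes denoting $\theta$-derivatives,

$$d^2=a^2+b^2-2ab\cos\theta,\qquad s_{\rm L,R}=\tfrac12\left(d\mp\frac{\Delta}{d}\right),\qquad d'=h. \tag{1}$$

For $a=b$ we follow the branch $\theta^{\rm L}=\theta^{\rm R}$ and omit terms containing $\Delta$.

We allow any mass distribution with centers of mass on the bar axes and positive central moments of inertia $J_{\rm L},J_{\rm R}$. The left bar has mass $m_{\rm L}$, centered at signed distance $\xi a$ from the top hinge toward its lower hinge. The right bar has mass $m_{\rm R}$, centered at signed distance $\eta b$ from its lower hinge toward the top. Slider masses can be included in the bars. The uniform bars of Ref. [1] have $\xi=\eta=\tfrac12$ and $m_{\rm R}/m_{\rm L}=\Lambda$.

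Put $M=m_{\rm L}+m_{\rm R}$, $\alpha=m_{\rm L}\xi/M$ and $\beta=(m_{\rm L}+m_{\rm R}\eta)/M$. The center of mass of the cell lies to the left of its right hinge by

$$c=\alpha s_{\rm L}+\beta s_{\rm R}=\frac{\alpha+\beta}{2}\,d+\frac{(\beta-\alpha)\Delta}{2d}. \tag{2}$$

Let $u_j$ be the displacement of the right hinge of cell $j$, and let $e_j=u_j-u_{j-1}=d(\theta_j)-d(\theta_0)$ be its extension. Its kinetic energy is $\tfrac12M(\dot u_j-\dot c_j)^2+\tfrac12I(\theta_j)\dot\theta_j^2$, where $I>0$ is given in Supplementary Note 1. If $F_j$ is the tension at hinge $j$, with $F_0=0$, the exact equations are

$$\begin{aligned}
\mathcal N[\theta_j]:=I\ddot\theta_j+\tfrac12I'\dot\theta_j^2+k(\theta_j-\theta_0)&=c'F_j+(d'-c')F_{j-1},\\
M(\ddot u_j-\ddot c_j)&=F_j-F_{j-1}.
\end{aligned} \tag{3}$$

In this notation the linear edge mode of Ref. [1] has $\omega_{\rm e}^2=k/I(\theta_0)$ and decay ratio $c'/(c'-d')$. We therefore call a cell *singular* if $c'(\theta_0)=0$. For uniform bars this is the condition $\tan\theta^{\rm R}/\tan\theta^{\rm L}=-(\Lambda+2)$ of Ref. [1].

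### 2.2 Exact singular edge mode

We call a cell *balanced* if $c$ vanishes identically, that is,

$$\alpha+\beta=0,\qquad(\beta-\alpha)\Delta=0. \tag{4}$$

For unequal bars this means $\xi=0$ and $m_{\rm R}\eta=-m_{\rm L}$.

**Theorem 1.** *For any chain of $2\le N<\infty$ cells, not necessarily identical, the following are equivalent.*

*(a) On some time interval there is a motion in which $\theta_1$ varies and all other cells stay at their rest angles.*

*(b) The first cell is balanced.*

*(c) The Lagrangian is the sum of $\tfrac12I\dot\theta_1^2-\tfrac12k(\theta_1-\theta_0)^2$ and a function of the other angles and their velocities.*

*When these hold, $H_1=\tfrac12I\dot\theta_1^2+\tfrac12k(\theta_1-\theta_0)^2$ is conserved in every motion. For every amplitude $A>0$ there is an orbitally stable single-cell oscillation, whose frequency is given by*

$$\frac{2\pi}{\omega(A)}=\frac1{\sqrt k}\int_0^{2\pi}\sqrt{I(\theta_0+A\cos\varphi)}\,d\varphi. \tag{5}$$

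The proof is in Supplementary Note 2. The inverse participation ratio (IPR) of this motion is exactly one at all times. No spectral gap is needed, so confinement persists when the frequency or its harmonics enter the bulk band. It is also unaffected by disorder in the other cells.

If both centers of mass lie between the hinges, then $\alpha+\beta>0$. Thus the uniform-bar chain has no single-cell motion at any nonzero amplitude.

Balancing nevertheless needs only uniform bar stock. It suffices to extend the left bar by $a$ beyond the top hinge, and the right bar by $\sqrt{b^2+4ab}$ beyond its lower hinge. This works for every $(\Lambda,\theta_0)$, including $\Lambda<1$, where the original chain has no edge mode at all.

If in addition $a=b$, then $I=\tfrac14(J_{\rm L}+J_{\rm R}+m_{\rm L}Mb^2/m_{\rm R})$ is constant. In that case

$$\theta_1=\theta_0+A\cos\omega_{\rm e}t,\qquad \theta_j=\theta_0\quad(j\ge2) \tag{6}$$

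solves the full nonlinear equations for every $A$. Both the leakage and the frequency shift vanish.

The construction extends to all cells. If $\alpha_j=\beta_j=-M_j^{-1}\sum_{i<j}M_i$ for each $j<N$, the chain separates into $N$ independent nonlinear oscillators (Supplementary Note 2). In the $j$th oscillation only cell $j$ deforms, and the cells to its left translate rigidly.

### 2.3 Edge breathers of unbalanced cells

Consider a homogeneous chain of singular cells. Evaluating all quantities at $\theta_0$, define

$$\sigma=\frac{Mh^2}{I},\qquad \chi=\frac{c''}{h}=(\alpha+\beta)\frac hd,\qquad \Omega=\frac{\omega_{\rm e}}{\sqrt{1+\sigma/4}}. \tag{7}$$

The bulk band is $[0,\Omega]$. By Equation (2), a singular cell has $\chi=0$ only if it is balanced. There is therefore no intermediate design in which the second harmonic vanishes but a higher one survives.

Define $r<r_\infty$ in $(0,1)$ by

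$$(1-r)^2=\tfrac43\sigma r,\qquad(1-r_\infty)^2=\sigma r_\infty. \tag{8}$$

**Theorem 2.** *Let the chain be semi-infinite, homogeneous, singular and unbalanced, and fix $\lambda\in(r_\infty,\sqrt r)$. The linear mode continues to a smooth, locally unique family of time-even periodic solutions with*

$$\theta_1=\theta_0+A\cos\omega t+O(A^2),\qquad |e_j|\le CA^2\lambda^j\quad(j\ge2),$$

$$\omega=\omega_{\rm e}\left[1-\nu A^2+O(A^4)\right],\qquad \nu=\frac14\left[\frac{(\sqrt I)''}{\sqrt I}+\sigma r\chi^2\right]. \tag{9}$$

*Uniformly in $j\ge2$, the coefficient of $\cos2\omega t$ in $e_j$ is*

$$-r_A^{\,j-2}\left[\tfrac14(1-r)^2\chi hA^2+O(A^3)\right],\qquad r_A=r+O(A^2). \tag{10}$$

The proof is in Supplementary Note 3. Equation (10) shows that every cell moves.

Following Ref. [1], define the energy localization length by $1/L(A)=-2\limsup_j j^{-1}\ln\max_t|e_j|$. Theorem 2 gives

$$\frac1{2|\ln r|}\le\liminf_{A\to0}L(A)\le\limsup_{A\to0}L(A)\le\frac1{2|\ln r_\infty|}. \tag{11}$$

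The linear mode has $L=0$, so the localization length is discontinuous at zero amplitude.

### 2.4 Leakage and tolerance to imbalance

We next excite the first cell alone. Its initial state has $H_1=E=\tfrac12kA^2$, and the other cells start at rest in equilibrium. Let $E_{\rm out}(t)$ be the total energy of the cells $j\ge2$.

**Theorem 3.** *For a homogeneous, singular, unbalanced chain there are constants $C,t_0>0$, independent of $2\le N\le\infty$, such that for small $A$*

$$E_{\rm out}(t)\le CA^4\qquad\text{for }|t|\le t_0/A^2.$$

*The order $A^4$ is sharp. If $N=\infty$ and the first cell is released from rest or kicked from $\theta_0$, then*

$$\lim_{T\to\infty}\lim_{A\to0}\frac1T\int_0^T\frac{E_{\rm out}}{EA^2}\,dt=\mu:=\frac{(7+3r)(1-r)^3}{32(1+r)}\,\chi^2. \tag{12}$$

In the same limit, the mean IPR is $1-2\mu A^2$ to leading order.

For a nearly balanced chain, the balancing error replaces the amplitude as the small parameter.

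**Theorem 4.** *Take a homogeneous balanced chain and any $A>0$ with $\omega(A)>\Omega$. Change $\xi$ and $\eta$ in each cell, independently, by at most $\delta$. For small $\delta$ the following hold.*

*(a) If $N=\infty$, there is a periodic solution with $\theta_1(0)=\theta_0+A$, frequency $\omega(A)+O(\delta)$, and $|e_j|\le C\delta\lambda^j$ for $j\ge2$ and some $\lambda<1$.*

*(b) Exciting the first cell alone gives $E_{\rm out}(t)\le C\delta^2$ for $|t|\le t_0/\delta$, with constants independent of $N$.*

For the design of Equation (6), the frequency hypothesis holds at every amplitude. The proofs are in Supplementary Notes 3 and 4.

### 2.5 Application to the uniform-bar chain

Along the singular line of Ref. [1], the coefficients depend only on $\Lambda>1$ (Supplementary Note 5):

$$\sigma=\frac{12(\Lambda+1)^2}{p_0},\qquad \chi^2=\frac{(\Lambda+3)^2}{(\Lambda-1)(\Lambda+1)^4},\qquad \frac{(\sqrt I)''}{\sqrt I}=\frac{p_0p_2-4p_1^2}{(\Lambda-1)(\Lambda+1)^2p_0^2}, \tag{13}$$

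where

$$\begin{aligned}
p_0&=\Lambda(\Lambda^2+3\Lambda+4),\\
p_1&=\Lambda^4+5\Lambda^3+8\Lambda^2-6,\\
p_2&=4(\Lambda+3)^2(\Lambda^3+6\Lambda^2+3\Lambda-7)-(\Lambda^2+\Lambda+2)p_1.
\end{aligned}$$

Configuration v of Ref. [1] has $\Lambda=1.421$. This gives $\sigma=4.814$, $r=0.1205$, $\chi^2=1.351$, $\nu=4.207$ and $\mu=0.1887$. Its reported linear frequency is 17.1 Hz, and the left bar is kicked at 18 rad/s. Hence $A=18(\Lambda+1)/[(\Lambda+2)\omega_{\rm e}]=0.1186$.

| Quantity | Leading-order formula | Simulation reported in Ref. [1] |
|---|---|---|
| Oscillation frequency | 16.09 Hz | 16.1 Hz |
| Relative frequency shift | 5.9% | 5.8% |
| Mean IPR | 0.9947 | 0.9947 |

This comparison is a consistency check, since the formulas are asymptotic and the simulated chains are finite.

The formulas also show that the softening seen in Ref. [1] is not universal. They give $\nu\approx0.049$ at $\Lambda=4$ and $\nu\approx-0.091$ at $\Lambda=5$, so the mode becomes hardening between these values.

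## 3 Conclusion

A singular linkage cell behaves in one of two ways at finite amplitude. If it is balanced, its mode is exactly confined and stable at every amplitude and for all time. Otherwise it acquires a second-harmonic tail, with the frequency shift and leakage given by Equations (9) and (12).

Two limits remain. For unbalanced cells, the bounds for initial-value problems cover long but finite times. Also, balancing retains the energy stored in the first cell but does not screen an external force: by Equation (3), a force at the free end drives the bulk as if applied at hinge 1.

## 4 Methods

All results are analytical, and the numbers above are evaluations of the stated formulas. No simulations or experiments were performed.

Periodic solutions are constructed in spaces of time-periodic sequences, following MacKay and Aubry [11]. The acoustic zero harmonic is treated separately, an idea due to Livi, Spicci and MacKay [12]. Harmonic-by-harmonic analysis of tails is standard for breathers [13], as are normal forms for long-time estimates [14].

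We use the Crandall–Rabinowitz theorem [15] in the following form. Let $\mathcal F(y,\omega)$ be a smooth map between Banach spaces with $\mathcal F(0,\omega)=0$. Suppose that $\mathcal F_y(0,\omega_{\rm e})$ has kernel spanned by $y_0$ and a closed range of codimension one that does not contain $\mathcal F_{y\omega}(0,\omega_{\rm e})y_0$. Then the nontrivial zeros near $(0,\omega_{\rm e})$ form one smooth curve $y=Ay_0+O(A^2)$.

## Supporting Information

### Supplementary Note 1: Equations of motion

The height constraint gives $(\theta^{\rm L})'=s_{\rm R}/d$ and $(\theta^{\rm R})'=s_{\rm L}/d$. Hence

$$s_{\rm L}'=\frac{hs_{\rm R}}d,\qquad s_{\rm R}'=\frac{hs_{\rm L}}d,\qquad h'=-\frac{s_{\rm L}s_{\rm R}}d.$$

The bar centers lie at distances $s_{\rm R}+\xi s_{\rm L}$ and $\eta s_{\rm R}$ to the left of the right hinge, at heights $(1-\xi)h$ and $\eta h$. Their mass-weighted average gives Equation (2). Separating the horizontal motion of the center of mass leaves

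$$I=\frac{J_{\rm L}s_{\rm R}^2+J_{\rm R}s_{\rm L}^2}{d^2}+\frac{m_{\rm L}m_{\rm R}}M\left[\xi s_{\rm L}'+(1-\eta)s_{\rm R}'\right]^2+\left[m_{\rm L}(1-\xi)^2+m_{\rm R}\eta^2\right]h'^2. \tag{S1}$$

The functions $c,d,I$ are analytic and periodic in $\theta\in\mathbb R$, and $I>0$. If $\xi=0$ and $m_{\rm R}\eta=-m_{\rm L}$, the last two terms sum to $(m_{\rm L}M/m_{\rm R})b^2(s_{\rm L}/d)^2$. For $a=b$ this gives the constant inertia used in Equation (6).

Take $X=u_j-c$ and $\theta_j$ as the coordinates of an isolated cell. The virtual work of the hinge forces is

$$F_j\,\delta u_j-F_{j-1}\,\delta u_{j-1}=(F_j-F_{j-1})\,\delta X+\left[c'F_j+(d'-c')F_{j-1}\right]\delta\theta_j.$$

Lagrange's equations now give Equation (3).

### Supplementary Note 2: Proof of Theorem 1

Write $M_{<j}=\sum_{i<j}M_i$. Since $\dot u_i=-\sum_{j>i}\dot d_j$, the mass matrix in the angles is

$$\mathcal M_{jj}=I_j+M_jc_j'^2+M_{<j}d_j'^2,\qquad \mathcal M_{ij}=\left(M_ic_i'+M_{<i}d_i'\right)d_j'\quad(i<j). \tag{S2}$$

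*(b) implies (c).* If $c_1\equiv0$, then $\mathcal M_{11}=I_1$ and $\mathcal M_{1j}=0$ for $j>1$. No other entry depends on $\theta_1$.

*(c) implies (a).* The remaining system can stay at equilibrium while $\theta_1$ oscillates.

*(a) implies (b).* Along such a motion, the Lagrange equation for $\theta_2$ reduces to $M_1d_2'\,\ddot c_1=0$. Here $d_2'=h_2\ne0$, so $c_1(\theta_1(t))$ is affine in $t$ on the interval.

The angle $\theta_1$ obeys the equation of one oscillator with positive analytic inertia $\mathcal M_{11}$ and a quadratic potential. Its solution extends to an analytic periodic function of $t$. By analyticity, $c_1(\theta_1(t))$ is affine for all $t$, and by periodicity it is constant. Since $\theta_1$ varies, the right side of Equation (2) is constant on an interval of values of $d$. Both of its coefficients therefore vanish.

*Consequences.* Under (c), both $H_1$ and the remaining energy $H-H_1$ are conserved. Solving $H_1=\tfrac12kA^2$ for $\dot\theta_1$ and substituting $\theta_1=\theta_0+A\cos\varphi$ gives Equation (5).

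The orbit is the set $\{H_1=\tfrac12kA^2,\ H-H_1=0\}$. The energy $H-H_1$ is positive definite in the remaining variables, and the level curves of $H_1$ are nested. Nearby initial states therefore stay near the orbit for all time.

Finally, if $\alpha_j=\beta_j=-M_{<j}/M_j$ for all $j<N$, then $M_jc_j+M_{<j}d_j\equiv0$. The matrix (S2) is then diagonal, and its $j$th entry depends only on $\theta_j$. This proves complete separation. ∎

### Supplementary Note 3: Proofs of Theorems 2 and 4(a)

***Formulation.*** Set $\tau=\omega t$ and work with even $2\pi$-periodic functions. The unknowns are $x=\theta_1-\theta_0\in H^2$, the zero-mean parts $\tilde u_j\in H^2$ for $j\ge1$, and the mean extensions $\bar e_j$ for $j\ge2$. Sequences carry the norm $\sup_j\lambda^{-j}\|\cdot\|$.

For $j\ge2$, the extension $e_j=\tilde u_j-\tilde u_{j-1}+\bar e_j$ determines $\theta_j$ smoothly, because $h\neq0$. Solving Equation (3) for $F_{j-1}$ gives

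$$G_1=0,\qquad G_j=\frac{\mathcal N[\theta_j]-Mc'(\theta_j)(\ddot u_j-\ddot c_j)}{d'(\theta_j)}\quad(j\ge2).$$

Let $\langle\cdot\rangle$ be the time mean and $\Pi$ the projection onto zero mean. For periodic motion, Equation (3) is equivalent to

$$\begin{gathered}
\mathcal N[\theta_1]=Mc'(\theta_1)(\ddot u_1-\ddot c_1),\\
\Pi\left[M(\ddot u_j-\ddot c_j)-G_{j+1}+G_j\right]=0,\qquad\langle G_{j+1}\rangle=0\qquad(j\ge1).
\end{gathered} \tag{S3}$$

Each equation involves only neighboring cells and is smooth from $H^2$ to $L^2$. Apart from the term $\ddot c_1$, the equations in the second line vanish when their sequence arguments vanish. Thus (S3) defines a smooth map between the weighted spaces.

***The bulk operator.*** Put $\hat k=k/h^2$ and $\hat I=I/h^2$ at $\theta_0$. Since $c'(\theta_0)=0$, the linear part of $G_j$ is $\hat I\ddot e_j+\hat ke_j$. The mean equations therefore have linear part $\hat k\bar e_j$. On harmonic $n\ge1$, the operator is

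$$-Mn^2\omega^2(1+\varepsilon_nD),\qquad \varepsilon_n=\frac1\sigma\left(1-\frac{\omega_{\rm e}^2}{n^2\omega^2}\right),$$

where $(Du)_j=2u_j-u_{j-1}-u_{j+1}$, with the convention $u_0=u_1$ in this definition only.

For $\omega>\Omega$ we have $-\tfrac14<\varepsilon_1\le\varepsilon_n<1/\sigma$. Let $\varrho_n\in(-1,r_\infty)$ solve $\varrho=\varepsilon_n(1-\varrho)^2$. Direct substitution gives

$$(1+\varepsilon_nD)^{-1}_{ij}=\frac{1-\varrho_n}{1+\varrho_n}\left(\varrho_n^{|i-j|}+\varrho_n^{\,i+j-1}\right). \tag{S4}$$

This kernel is bounded by $C\varrho_*^{|i-j|}$ uniformly in $n$, where $\varrho_*=\sup_n|\varrho_n|<1$. By Parseval's identity and the factor $n^{-2}$, the bulk operator has a bounded inverse from weighted $L^2$ sequences to weighted $H^2$ sequences whenever $\varrho_*<\lambda<1$.

At $\omega=\omega_{\rm e}$ we have $\varrho_1=0$, $\varrho_2=r$ and $\varrho_*=r_\infty$. The interval for $\lambda$ in Theorem 2 is nonempty, because

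$$r_\infty^2+r_\infty^{-2}=2+4\sigma+\sigma^2>2+\tfrac43\sigma=r+r^{-1}.$$

***Existence.*** At zero amplitude the linearization is block diagonal. The first-cell block is $I\omega^2\partial_\tau^2+k$. At $\omega_{\rm e}$ its kernel and cokernel are spanned by $\cos\tau$. Its $\omega$-derivative maps $\cos\tau$ to $-2I\omega_{\rm e}\cos\tau$, which is outside the range.

The Crandall–Rabinowitz theorem gives the family, parametrized by the coefficient $A$ of $\cos\tau$ in $x$. The bulk variables are $O(A^2)$ in the weighted norm. The shift $\tau\mapsto\tau+\pi$ reverses $A$, so uniqueness makes $\omega$ even in $A$.

***Frequency.*** The oscillating part of $c(\theta_1)$ is $\tfrac14c''A^2\cos2\tau+O(A^3)$. Equation (S4) then gives

$$\tilde u_j=\tfrac14(1-r)r^{j-1}c''A^2\cos2\tau+O(A^3\lambda^j). \tag{S5}$$

Hence $M(\ddot u_1-\ddot c_1)=Mr\omega_{\rm e}^2c''A^2\cos2\tau+O(A^3)$, and the first equation of (S3) becomes

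$$\mathcal N[\theta_1]=\tfrac12Mr\omega_{\rm e}^2c''^2A^3(\cos\tau+\cos3\tau)+O(A^4).$$

With zero right side, expansion of Equation (5) gives the relative shift $-A^2(\sqrt I)''/(4\sqrt I)$. The right side first enters at cubic order. There its $\cos\tau$ component adds $-Mrc''^2A^2/(4I)=-\tfrac14\sigma r\chi^2A^2$ to the relative shift. This proves Equation (9).

***Tail.*** Let $r_A=\varrho_2$ at the actual frequency. The second harmonics $\hat u$ satisfy

$$(1+\varepsilon_2D)\hat u=\hat c\,\delta_{j1}+g,\qquad \hat c=\tfrac14\chi hA^2+O(A^3).$$

The remainder is at least quadratic in the bulk variables, so $|g_i|\le CA^4\lambda^{2i}$. The kernel (S4) is at most $2r_A^{\,j-i}$, and $\lambda^2<r_A$ for small $A$. Thus $g$ contributes $O(A^4r_A^{\,j})$, and

$$\hat u_j=r_A^{\,j-1}\left[(1-r_A)\hat c+O(A^4)\right]$$

uniformly in $j$. Taking differences proves Equation (10). Letting $\lambda\downarrow r_\infty$ gives the upper bound in Equation (11). ∎

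***Proof of Theorem 4(a).*** Use (S3) with cell-dependent parameters, treat $\omega$ as an unknown, and add the condition $x(0)=A$. The map depends smoothly on the parameter changes in the supremum norm.

At $\delta=0$, linearize about the exact single-cell orbit. Since $c\equiv0$, the linearization is again block diagonal. The bulk block is invertible for $\lambda$ close to one, because $\omega(A)>\Omega$.

The first-cell block acts on variations $(x_1,\omega_1)$ and is Fredholm of index zero. An element of its kernel has $x_1(0)=\partial_\tau x_1(0)=0$. Time rescaling shows that $-(\omega_1/\omega)\,\tau\,\partial_\tau x$ solves the same linear differential equation with the same initial data, so it equals $x_1$. Periodicity forces $\omega_1=0$, and hence $x_1=0$. The block is therefore invertible, and the implicit function theorem applies. ∎

### Supplementary Note 4: Proofs of Theorems 3 and 4(b)

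***Driven bulk.*** Set $\delta=A^2$ in Theorem 3, so that both cases can be treated together. Write

$$\zeta=(\theta_1-\theta_0,\dot\theta_1),\qquad w=\big((e_j)_{j\ge2},(\dot u_j)_{j\ge1}\big),\qquad f=M\ddot c_1.$$

Since $M\ddot u_1=F_1+f$, the state $w$ describes the cells $j\ge2$ together with a point mass $M$ at hinge 1, driven by $f$. Their mass matrix is tridiagonal, bounded and positive definite, uniformly in $N$. Take $\|w\|^2$ to be twice the linearized energy. Then

$$\dot w=\mathbf Aw+f\mathbf b+O\left(\|w\|^2+\|w\||f|\right), \tag{S6}$$

where $\mathbf A$ is skew-adjoint and $\mathbf b$ is a constant vector of uniformly bounded norm. The inequality $\sum_{j\ge2}(\dot u_j-\dot u_{j-1})^2\le4\sum_{j\ge1}\dot u_j^2$ gives $\|\mathbf A\|\le\Omega$ in Theorem 3, and $\|\mathbf A\|\le\Omega+O(\delta)$ in Theorem 4.

The first cell obeys $\mathcal N[\theta_1]=c'F_1$. Let $f_0(\zeta)$ be the value of $M\ddot c_1$ along the free motion $\mathcal N=0$, so that $f=f_0+Mc'^2F_1/I$. Let $\omega(\zeta)$ be the free frequency. It is smooth, including at $\zeta=0$, because Equation (5) is even in $A$.

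In both cases there is a shell $\mathcal U=\{|H_1-E|\le\kappa E\}$, with $\kappa>0$ fixed, on which $\omega(\zeta)-\|\mathbf A\|$ is bounded below by a positive constant and

$$|c'|+|\nabla f_0|\le C\sqrt\delta,\qquad |f_0|+|c'\dot\theta_1|\le C\delta. \tag{S7}$$

In Theorem 3, this follows from $c'(\theta_0)=0$ and $|\zeta|=O(A)$. In Theorem 4, it follows because $c$ and its derivatives are $O(\delta)$.

Suppose that $\zeta\in\mathcal U$ and $\|w\|\le K\delta$. Equation (S6) gives $|F_1|\le C(\|w\|+|f|)$. For small $\delta$ it follows that

$$|F_1|+|f|\le C_K\delta,\qquad|f-f_0|\le C_K\delta^2.$$

***Removing the forced response.*** Let $\Phi_\tau$ be the free flow of the first cell, rescaled to period $2\pi$. Define

$$f_n(\zeta)=\frac1{2\pi}\int_0^{2\pi}f_0(\Phi_\tau\zeta)e^{-in\tau}d\tau,\qquad W(\zeta)=\sum_{n\ne0}f_n(\zeta)\big(in\omega(\zeta)-\mathbf A\big)^{-1}\mathbf b,$$

where the index $n\neq0$ labels Fourier coefficients. The mean of $f_0$ over an orbit vanishes, because it is a time derivative. Along the free flow we therefore have $\dot W=\mathbf AW+f_0\mathbf b$.

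The resolvents and their $\zeta$-derivatives are $O(1/|n|)$. The Cauchy–Schwarz inequality, Parseval's identity and (S7) give $\|W\|\le C_0\delta$ and $\|\nabla W\|\le C\sqrt\delta$.

The true flow differs from the free flow by the acceleration $c'F_1/I=O(\delta^{3/2})$. Thus $y=w-W(\zeta)$ satisfies $\dot y=\mathbf Ay+O(\delta^2)$. Since $e^{t\mathbf A}$ is unitary and $w(0)=0$,

$$\big\|w(t)-W(\zeta(t))+e^{t\mathbf A}W(\zeta(0))\big\|\le C_K'\delta^2|t|. \tag{S8}$$

Choose $K=2C_0+1$ and $t_0=1/(2C_K')$. For $|t|\le t_0/\delta$, Equation (S8) keeps $\|w\|$ strictly below $K\delta$.

The conserved total energy is $H_1+\tfrac12M(\dot u_1-\dot c_1)^2+E_{\rm out}=H_1+O(\delta^2)$, so $\zeta$ stays inside $\mathcal U$. By continuity, both assumptions hold throughout this time interval. Hence $E_{\rm out}\le C\delta^2$, which proves both bounds.

***The leakage constant.*** Let $N=\infty$ and fix $T$. As $A\to0$, Equations (S5) and (S8) show that $w/A^2$ converges uniformly on $[0,T]$ to $W_2(t)-e^{t\mathbf A}W_2(0)$. Here $W_2$ is the state with

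$$u_j=\pm Ur^{j-1}\cos2\omega_{\rm e}t,\qquad U=\tfrac14(1-r)\chi h,$$

and the sign distinguishes release from kick. To leading order, $E_{\rm out}=\tfrac12\|w\|^2-\tfrac12M\dot u_1^2$.

The cross terms between the two parts of $w$ average to zero as $T\to\infty$, because $\pm2i\omega_{\rm e}$ lie outside the spectrum of $\mathbf A$. The half-line operator $D$ has no $\ell^2$ eigenvectors, and so $\mathbf A$ has none. By Wiener's theorem, the mean of $\dot u_1^2$ for the free part then tends to zero.

Put $S=(1-r)/(1+r)$. The free part contributes its conserved energy $\tfrac12\hat kU^2S$. The periodic part contributes

$$\tfrac14U^2\left[\hat kS+4\omega_{\rm e}^2\left(\hat IS+\frac{Mr^2}{1-r^2}\right)\right]=\tfrac14\hat kU^2S(5+3r),$$

where Equation (8) was used. The sum is $\tfrac14\hat kU^2S(7+3r)$. Dividing by $k/2$ gives Equation (12). ∎

### Supplementary Note 5: Coefficients for uniform bars

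Take $a=1$ and unit linear density. Set $P=\Lambda+1$, $Q=\Lambda+3$ and $z=d^2$. Then $M=P$ and $\alpha+\beta=Q/(2P)$. The singular condition $s_{\rm R}=-(\Lambda+2)s_{\rm L}$ gives

$$z=\frac{(\Lambda-1)P^2}{Q},\qquad h^2=\frac4Q,\qquad\left(\frac{z'}z\right)^2=\frac{16}{(\Lambda-1)P^2},\qquad\frac{z''}z=\frac{2(\Lambda^2+\Lambda+2)}{(\Lambda-1)P^2}.$$

For general $z$, Equation (S1) becomes

$$\begin{aligned}
I={}&\frac1{48}\left[(1+\Lambda^3)\left(1+\frac{\Delta^2}{z^2}\right)-\frac{2(\Lambda^3-1)\Delta}z\right]\\
&+\frac{\Lambda}{16P}\left[2(1+\Lambda^2)-z-\frac{\Delta^2}z\right]+\frac P{64}\left[z-\frac{2\Delta^2}z+\frac{\Delta^4}{z^3}\right].
\end{aligned}$$

At the singular point $\Delta/z=Q/P$, so

$$I=\frac{p_0}{3PQ},\qquad zI_z=-\frac{p_1}{3PQ},\qquad z^2I_{zz}=\frac{Q(\Lambda^3+6\Lambda^2+3\Lambda-7)}{6P}.$$

Substitution into Equation (7) and into

$$\frac{(\sqrt I)''}{\sqrt I}=\frac{I_{zz}z'^2+I_zz''}{2I}-\frac{I_z^2z'^2}{4I^2}$$

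gives Equation (13).
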